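\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Om}{\Omega}
\newcommand{\1}{\mathbf 1}
\newcommand{\Cn}{\mathsf C}
\newcommand{\Id}{\mathrm I}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,d}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\be}{\mathbf e}
\newcommand{\cF}{\mathcal F}
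\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\pd}{\mathsf p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[The Neumann spectral zeta function]
{A sharp inequality for the Neumann spectral zeta function in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Om\subset\R^n$ be a bounded Lipschitz domain with Neumann eigenvalues $0=\mu_0(\Om)<\mu_1(\Om)\leq\cdots$, and let $B_\Om$ be a ball of the same volume. We show that, for all sufficiently large $n$,
\[
    \sum_{j=1}^{\infty}\frac1{\mu_j(\Om)^s}\geq\sum_{j=1}^{\infty}\frac1{\mu_j(B_\Om)^s}\qquad\text{for every } s>\frac n2,
\]
and that balls are the only minimizers. The exponent runs over the whole range of convergence, and neither the geometry nor the topology of $\Om$ is restricted. This settles a problem of Freitas and Laugesen in all Euclidean spaces of large dimension.
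\end{abstract}

\maketitle

\section{Introduction}
For a bounded open set $\Om\subset\R^n$ with Lipschitz boundary, consider
\[
    -\Delta u=\mu u\quad\text{in }\Om,\qquad\partial_\nu u=0\quad\text{on }\partial\Om,
\]
with eigenvalues $0=\mu_0(\Om)\leq\mu_1(\Om)\leq\cdots$. The spectral zeta function and the heat trace are
\[
    \zeta_\Om(s)=\sum_{j\geq1}\mu_j(\Om)^{-s},\qquad Z_\Om(t)=\sum_{j\geq0}e^{-t\mu_j(\Om)}.
\]
For connected $\Om$, Weyl's law shows that the first series converges exactly when $s>n/2$. For disconnected $\Om$ its value is $+\infty$. We write $B_\Om$ for a ball of volume $|\Om|$.

\subsection{Reciprocal sums over the first eigenvalue cluster}
Szeg\H{o} \cite{Sz}, for simply connected planar domains, and Weinberger \cite{We}, in general, proved that $\mu_1(\Om)\leq\mu_1(B_\Om)$. Ashbaugh and Benguria \cite{AB} conjectured the stronger statement
\begin{equation}\label{eq:delta}
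    \delta(\Om):=\sum_{j=1}^n\frac1{\mu_j(\Om)}-\frac n{\mu_1(B_\Om)}\geq0.
\end{equation}
Xia and Wang \cite{XW} obtained the version with $n-1$ terms, and He, Li and Tang \cite{HLT} proved \eqref{eq:delta} in 2026. You and Zhang \cite{YZ} carried it over to curved space forms. Li and Wang \cite{LW} showed that $\delta(\Om)\geq c_n|\Om|^{2/n}\mathcal A(\Om)^2$, where $\mathcal A$ is the Fraenkel asymmetry. Chen and Yang \cite{CY} proved the two-ball counterpart of \eqref{eq:delta}, for $\mu_2,\dots,\mu_{n+1}$, which strengthens the theorem of Bucur and Henrot \cite{BH}. Each of these inequalities involves at most $n$ eigenvalues.

\subsection{From finite sums to the Freitas--Laugesen problem}
Freitas and Laugesen \cite[Section~1.3]{FL} asked whether the ball minimizes $\zeta_\Om(s)$ at fixed volume when $s>n/2$. The question is recalled in \cite{CY}.

The Dirichlet counterpart, in which the ball is the maximizer, follows from Luttinger's rearrangement inequality for the heat trace \cite{Lu}. No such rearrangement is known for the Neumann problem. Kr\"oger's inequality \cite{Kr} gives $Z_\Om(t)\geq(4\pi t)^{-n/2}|\Om|$, which is not an equality for the ball. Dittmar \cite{Di} studied reciprocal sums on simply connected planar domains by conformal transplantation. Laugesen and Siudeja \cite{LS} proved that the ball minimizes the zeta function among starlike domains, but with a normalization containing an extra factor that penalizes the deviation from roundness. To our knowledge, the problem as posed had not been solved in any dimension $n\geq2$.

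\subsection{Main result}
We solve the problem in all but finitely many dimensions.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $n\geq n_0$, and let $\Om\subset\R^n$ be a nonempty bounded open set with Lipschitz boundary. Then, for every $s>n/2$,
\begin{equation}\label{eq:main}
    \zeta_\Om(s)-\zeta_{B_\Om}(s)\geq\frac s2\,\mu_1(B_\Om)^{1-s}\,\delta(\Om)\geq0.
\end{equation}
Moreover, $\zeta_\Om(s)=\zeta_{B_\Om}(s)$ if and only if $\Om$ is a ball.
\end{theorem}

The proof shows that the rest of the spectrum cannot lose more than the first $n$ eigenvalues gain. Control of higher eigenvalues by a low-frequency deficit is familiar from the Dirichlet stability theory of Bucur, Lamboley, Nahon and Prunier \cite{BLNP}. Here the control must be summable over all frequencies, uniformly as $s\downarrow n/2$, although both zeta functions blow up in that limit. Extending the eigenfunctions of the ball, as Weinberger did, is not accurate enough: at wavelength $h$ our estimate for that method loses a factor $1/h$.

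We therefore compare $\Om$, at each wavelength, with a different smooth domain. The comparison uses the Gibbs variational principle, and the subadditivity of quantum relative entropy splits the error into contributions of single rays. The errors due to the oscillation of the boundary are summed by means of a Hashin--Shtrikman type energy, which is controlled by $\delta(\Om)$. The errors due to holes and detached layers are paid for by the extra low-energy states that these defects create.

\begin{remark}
The constant $n_0$ is effective but very large, and we have not computed it. Low dimensions, including the plane, remain open, and so does the hyperbolic version of the problem.
\end{remark}

Together with the estimate of Li and Wang quoted above, \eqref{eq:main} gives stability.

\begin{corollary}
Let $n\geq n_0$, and let $\Om$ have the volume of the unit ball $B$. There is $c_n>0$ such that, for every $s>n/2$,
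\[
    \zeta_\Om(s)-\zeta_B(s)\geq c_n\,s\,\mu_1(B)^{-s}\mathcal A(\Om)^2.
\]
\end{corollary}

The remainder does not degenerate at the common pole of the two zeta functions. Hence the inequality stays strict at the critical exponent.

\begin{corollary}
If $n\geq n_0$ and $\Om$ is not a ball, then $\liminf_{s\downarrow n/2}\bigl(\zeta_\Om(s)-\zeta_{B_\Om}(s)\bigr)>0$.
\end{corollary}

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:entropy} contains the entropy inequalities. Section~\ref{sec:low} treats low and intermediate frequencies. Section~\ref{sec:heat} compares $\Om$ with a smooth nearly spherical domain, which is constructed in Section~\ref{sec:rays}. The inequality is proved in Section~\ref{sec:proof}, and its equality case in Section~\ref{sec:equality}.

\section{Notation and radial eigenfunctions}\label{sec:notation}
The dimension $n$ is always large. The letters $C,c$ denote positive absolute constants, and $\Cn$ denotes a quantity of the form $C^n$. They may change from line to line, and they never depend on $\Om$, $s$ or $t$. Every auxiliary constant will be chosen between $1/\Cn$ and $\Cn$. Factors $\Cn$ will be absorbed at the end by $n^{-n/4}$.

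We may assume that $\Om$ is connected and has the volume of the unit ball $B$. Put $\lambda=\mu_1(B)$ and $\delta=\delta(\Om)$, and let $H_\Om$ be the Neumann Laplacian. Write $z=r\theta$ with $\theta\in\Sph=\Sph^{n-1}$, and let $L=-\Delta_\Sph$.

\subsection{The spectrum of the ball}
The eigenfunctions $u_j$ of $B$ have the form $g(r)Y(\theta)$, where $LY=l(l+n-2)Y$ and
\begin{equation}\label{eq:ode}
    (r^{n-1}g')'=r^{n-1}\bigl(l(l+n-2)r^{-2}-\mu\bigr)g,\qquad g'(1)=0.
\end{equation}
For each $l$ the lowest eigenvalue is at least $l(l+n-2)$. Its radial factor is positive, and it is nondecreasing because the right side of \eqref{eq:ode} changes sign at most once. All other eigenvalues are at least $j_{n/2,1}^2>n^2/4$. Consequently
\[
    n-1\leq\lambda\leq n+2,\qquad\mu_{n+1}(B)\geq2n\geq\tfrac32\lambda.
\]

From now on $g$ is the radial factor belonging to $\lambda$, with $g(1)=1$, extended by $1$ for $r\geq1$. The function $v=g/r$ solves $(r^{n+1}v')'=-\lambda r^{n+1}v$ on $(0,1)$. Hence $v\geq1$ and $-v'\geq r/2$ there, and
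\begin{equation}\label{eq:g}
    \operatorname{sgn}(1-r)\bigl(g^2/r^2-1\bigr)\geq c\min(1,|r-1|),\qquad r>0.
\end{equation}
Let $G(z)=g(r)\theta$. Following Weinberger \cite{We}, we translate $\Om$ so that $\int_\Om G=0$.

With the $u_j$ orthonormal, set $\cN(\Lambda)=|B|\sup_B\sum_{\mu_j(B)\leq\Lambda}u_j^2$. This is at least the number of eigenvalues in $[0,\Lambda]$.

\begin{lemma}\label{lem:count}
For $v\geq3/2$ we have $\cN(v\lambda)\leq v^{n/4}+\Cn n^{-n/4}v^{n/2}$.
\end{lemma}
\begin{proof}
If $v\leq\sqrt n$, only lowest radial factors with $l\leq2v$ occur. There are at most $(n+1)^{2v}$ such eigenfunctions, and the sum of their squares is radial and nondecreasing. Since $\int_{\partial B}u_j^2\leq n+2\sqrt{\mu_j}\leq2n$, we get $\cN\leq2(n+1)^{2v}\leq v^{n/4}$.

For $v\geq\sqrt n$ we use the Li--Yau inequality for the Neumann heat kernel of a convex domain \cite{LY}:
\[
    p_t(z,z)\leq2^{n/2}e^{|z-z'|^2/4t}p_{2t}(z,z').
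\]
Integration over $z'\in z+\varrho(B-z)$, with $\varrho=\min(1,\sqrt{nt})$, gives $|B|p_t(z,z)\leq\Cn\varrho^{-n}$. Taking $t=n/(v\lambda)$, we find $\cN\leq\Cn\max(1,v/n)^{n/2}\leq\Cn(v/\sqrt n)^{n/2}$.
\end{proof}

\subsection{Two measures of asymmetry}
We use the volume coordinate $x=(r^n-1)/n$, for which $dz=dx\dd\theta$. Let $x_0=1/(10n)$. On $\{|x|\leq2x_0\}$ the Euclidean metric and the product metric of $\R\times\Sph$ are comparable, with absolute constants. Define
\[
    \chi=\1_\Om-\1_B,\qquad a=\int_{\R^n}|\chi|\min(1,|r-1|)\dd z,
\]
and
\[
    E_\theta=(-\infty,-x_0)\cup\{x:|x|\leq x_0,\ (x,\theta)\in\Om\},\qquad m(\theta)=|E_\theta\triangle(-\infty,0)|.
\]
Then
\begin{equation}\label{eq:m}
    \int_\Sph m^2\leq4\int_\Sph\int_{E_\theta\triangle(-\infty,0)}|x|\dd x\dd\theta\leq Ca,\qquad\int_{|x|>x_0}|\chi|\leq Cna.
\end{equation}

Let $\rho(x,\theta)=\1_{E_\theta}(x)$, and let $\bar\rho(x)$ be its mean over $\Sph$. On $\R\times\Sph$ set
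\[
    f=(L-\partial_x^2)^{-1}(\rho-\bar\rho)\in H^2,\qquad\omega=\int_0^x(1-\bar\rho)+\partial_xf,\qquad\be=(Lf,\nabla_\Sph\partial_xf).
\]
Direct computation gives
\begin{equation}\label{eq:b}
    \nabla\omega=(1-\rho,0)+\be,\qquad b:=\int|\be|^2=\int(\rho-\bar\rho)\,Lf.
\end{equation}
The energy $b$ measures the angular oscillation of $\Om$. It is a spherical version of the quadratic form in the variational bounds of Hashin and Shtrikman \cite{HS}. Note that $a,b\leq2|B|$.

\section{Variational and entropy tools}\label{sec:entropy}
Fix $0<h\leq1/n$, and put
\[
    t=h^2,\qquad k_\tau(z)=(4\pi\tau)^{-n/2}e^{-|z|^2/4\tau},\qquad w=k_t(0).
\]
For positive trace-class operators let $\cS(\bA|\bB)=\tr\bA(\log\bA-\log\bB)$. This relative entropy is homogeneous, lower semicontinuous, jointly convex, and monotone under measurements \cite{Li1,Li2}. In particular,
\begin{equation}\label{eq:subadd}
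    \cS\Bigl(\int\bA_\iota\dd\iota\Bigm|\int\bB_\iota\dd\iota\Bigr)\leq\int\cS(\bA_\iota|\bB_\iota)\dd\iota,
\end{equation}
and, for operators on $L^2(\Om)$,
\begin{equation}\label{eq:measure}
    \cS(\bA|\bB)\geq\int_\Om\bA(z,z)\log\frac{\bA(z,z)}{\bB(z,z)}\dd z.
\end{equation}

For a real Hilbert space $\mathcal H$ and $\xi\in H^1(\Om;\mathcal H)$, define
\[
    \gamma_\xi=\int_\Om\xi\xi^*\dd z,\qquad J(\xi)=\tr(\gamma_\xi-\gamma_\xi\log\gamma_\xi)-t\int_\Om|\nabla\xi|^2.
\]

\begin{lemma}\label{lem:gibbs}
We have $J(\xi)\leq Z_\Om(t)$ and $J(\xi_1\oplus\xi_2)\geq J(\xi_1)+J(\xi_2)-2\int_\Om|\xi_1||\xi_2|$.
\end{lemma}
\begin{proof}
The operator $\Gamma$ on $L^2(\Om)$ with kernel $\langle\xi(z),\xi(z')\rangle$ has the same nonzero spectrum as $\gamma_\xi$. Let $g_j$ be its diagonal entries in the Neumann basis. By concavity,
\[
    J(\xi)\leq\sum_j(g_j-g_j\log g_j-t\mu_jg_j)\leq\sum_je^{-t\mu_j}.
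\]
This is the Gibbs principle. For a direct sum, $\Gamma=\Gamma_1+\Gamma_2$ and
\[
    J(\xi_1\oplus\xi_2)-J(\xi_1)-J(\xi_2)=\cS(\Gamma_1|\Gamma)+\cS(\Gamma_2|\Gamma).
\]
Now use \eqref{eq:measure} and $\log(1+u)\leq\sqrt u$.
\end{proof}

The next lemma bounds the entropy lost on one ray.

\begin{lemma}\label{lem:curve}
Let $T\geq1$, and let $\xi:[-T,0]\to\mathcal H$ and its first four derivatives be bounded by $K$. Let $\nu$ be a positive measure of mass $M$ on $[-T,0]$. Put $\bA=\int\xi\xi^*\dd\nu$ and $\bB=\int\xi\xi^*\dd y$. Then
\begin{equation}\label{eq:curve1}
    \cS(\bA|\bB)-\tr(\bA-\bB)\leq CK^2\Bigl(|M-T|+\int|y|\dd|\nu-dy|\Bigr)^2.
\end{equation}
If $|\xi|\equiv1$, then also $\cS(\bA|\bB)\leq M\log(CK^2M)$.
\end{lemma}
\begin{proof}
We use the $\chi^2$ bound (compare \cite{TKRWV})
\begin{equation}\label{eq:chi2}
    \cS(\bA|\bB)\leq\|\bB^{-1/4}\bA\bB^{-1/4}\|_\HS^2-\tr\bA.
\end{equation}
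Indeed, in an eigenbasis of $\bB$, with eigenvalues $b_i$, operator concavity of the logarithm gives
\[
    \cS(\bA|\bB)+\tr\bA\leq\sum_{i,j}|\bA_{ij}|^2\frac{\log b_i-\log b_j}{b_i-b_j}\leq\sum_{i,j}\frac{|\bA_{ij}|^2}{\sqrt{b_ib_j}}.
\]
Lower semicontinuity extends this from finite to infinite dimensions.

We claim that $\tilde\xi=\bB^{-1/4}\xi$ satisfies $|\tilde\xi|^2+|\tilde\xi'|^2\leq CK$. Since $u^{-1/2}$ is operator decreasing, it suffices to treat an interval of length one. Take a Schmidt decomposition $\xi(y)=\sum_js_j\phi_j(y)e_j$, ordered so that $N_j=\|\phi_j\|_{H^4}$ is nondecreasing. Then $\sum s_j^2N_j^2\leq5K^2$. The Gagliardo--Nirenberg inequalities give $\|\phi_j\|_{H^1}\leq CN_j^{1/4}$ and $\|\phi_j\|_{C^1}^2\leq CN_j^{3/4}$. The squared $H^1$ norms of $j$ orthonormal functions sum to at least $cj^3$, so $N_j\geq cj^4$. Thus
\[
    |\tilde\xi|^2+|\tilde\xi'|^2\leq C\sum_js_jN_j^{3/4}\leq CK\Bigl(\sum_jN_j^{-1/2}\Bigr)^{1/2}\leq CK.
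\]

By \eqref{eq:chi2}, the left side of \eqref{eq:curve1} is at most $\|\int\tilde\xi\tilde\xi^*\dd(\nu-dy)\|_\HS^2$. Comparing $\tilde\xi\tilde\xi^*$ with its value at $0$ proves \eqref{eq:curve1}. If $|\xi|\equiv1$, then $\tr\bA=M$, and \eqref{eq:chi2} gives $\cS(\bA|CK^2M\bB)\leq0$. This is the last assertion.
\end{proof}

Let $\xi_0(z)=k_{t/2}(z-\cdot)\in L^2(\R^n)$, so that $|\xi_0|^2=w$. The following lemma localizes Kr\"oger's bound and adds a gain where $\Om$ is thin.

\begin{lemma}\label{lem:free}
There is an absolute constant $C_0\geq1$ with the following property. Let $0\leq\phi\in H^1(\Om)$, and let $\Sigma\subset\{|x|\leq2x_0\}$ be a measurable union of disjoint radial segments of $x$-length $h$. Suppose that $\int\phi^2\1_\Om\dd x\leq Mh$ on each segment, and that $\phi\leq1$ on $\Om\setminus\Sigma$. Then
\[
    J(\phi\xi_0)\geq w\int_\Om\bigl(\phi^2-t|\nabla\phi|^2\bigr)-w\log(C_0M)\int_{\Om\cap\Sigma}\phi^2.
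\]
\end{lemma}
\begin{proof}
Let $\gamma=\gamma_{\phi\xi_0}$ and $\bB=\int_{\Om\cup\Sigma}\xi_0\xi_0^*\leq e^{t\Delta}$. The logarithm is operator monotone, so $-\tr\gamma\log\bB\geq t\int_\Om\phi^2|\nabla\xi_0|^2$. Therefore
\[
    J(\phi\xi_0)\geq w\int_\Om(\phi^2-t|\nabla\phi|^2)-\cS(\gamma|\bB).
\]
Apply \eqref{eq:subadd} to the partition into the segments of $\Sigma$ and the points of $\Om\setminus\Sigma$. A point contributes $w\phi^2\log\phi^2\leq0$. On a segment, parametrized by $x/h$, the curve $\xi_0/\sqrt w$ satisfies the hypotheses of Lemma~\ref{lem:curve} with an absolute constant $K$.
\end{proof}

\section{Transplantation from the ball}\label{sec:low}

\subsection{The first cluster}
The estimate for $a$ below follows \cite{HLT} and \cite{LW}, with attention to the dependence on $n$. The estimate for $b$ comes from the residual of the trial functions.

\begin{proposition}\label{prop:first}
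We have $a+b\leq n^C|B|\delta$.
\end{proposition}
\begin{proof}
Let $A_0=\frac1n\int_Bg^2$, which lies between $|B|/2n$ and $|B|/n$. Define
\[
    \bM_{ij}=\frac1{A_0}\int_\Om G_iG_j,\qquad\bK_{ij}=\frac1{A_0}\int_\Om\nabla G_i\cdot\nabla G_j,\qquad\bZ=\frac1{A_0}\int\chi\,\theta\theta^{\mathsf T}.
\]
The eigenvalues $z_i$ of $\bZ$ satisfy $\sum z_i=0$ and $|z_i|\leq2n$. We have $\bM\succeq\Id+\bZ$ and $\bK=\bK_1-\bQ\succ0$, where $\bK_1=\lambda\Id-\bZ$ and
\[
    \bQ=-\frac1{A_0}\int\chi\Bigl[g'^2\theta\theta^{\mathsf T}+\Bigl(\frac{g^2}{r^2}-1\Bigr)(\Id-\theta\theta^{\mathsf T})\Bigr].
\]
By \eqref{eq:g}, $\bQ\succeq0$ and $\tr\bQ\geq ca/|B|$. The Ritz principle and $\bK^{-1}\succeq\bK_1^{-1}+\bK_1^{-1}\bQ\bK_1^{-1}$ give
\[
    \delta\geq\tr(\bK^{-1}\bM)-\frac n\lambda\geq\frac{1+\lambda}{\lambda^2}\sum_i\frac{z_i^2}{\lambda-z_i}+\tr(\bK_1^{-1}\bQ\bK_1^{-1}\bM).
\]
Hence $\sum z_i^2\leq n^C\delta$. If some $|z_i|\geq1/2$, we are done, because $a,b\leq2|B|$. Otherwise $\frac12\Id\preceq\bM\preceq2n\Id$, and the last term yields $a\leq n^C|B|\delta$.

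The components $v_i$ of $(A_0\bM)^{-1/2}G$ are orthonormal on $\Om$ and have mean zero. By Ky Fan's principle,
\[
    \frac n\lambda+\delta\geq\sum_i\langle v_i,H_\Om^{-1}v_i\rangle=\frac{2n}\lambda-\frac{\tr(\bM^{-1}\bK)}{\lambda^2}+\frac1{\lambda^2}\sum_i\|H_\Om^{-1/2}(H_\Om-\lambda)v_i\|^2.
\]
Here $\tr(\bM^{-1}\bK)\leq\sum\frac{\lambda-z_i}{1+z_i}=n\lambda+(1+\lambda)\sum\frac{z_i^2}{1+z_i}$. Thus the last sum in the display is at most $n^C\delta$. Since the $G_i$ are eigenfunctions of $B$, it follows that
\begin{equation}\label{eq:residual}
    \Bigl|\int\chi\,(\nabla G:\nabla\Phi-\lambda G\cdot\Phi)\Bigr|^2\leq n^C|B|\delta\int|\nabla\Phi|^2,\qquad\Phi\in H^1(\R^n;\R^n).
\end{equation}
Take $\Phi=\vartheta(x)r^2g^{-1}\nabla_\Sph f$, where $\vartheta$ is a cutoff equal to $1$ for $|x|\leq x_0$ and to $0$ for $|x|\geq2x_0$. This field is tangent to the spheres, so $G\cdot\Phi=0$ and $\nabla G:\nabla\Phi=-\vartheta Lf$. Bochner's formula on $\Sph$ gives $\int|\nabla\Phi|^2\leq n^Cb$. By \eqref{eq:m}, \eqref{eq:b} and \eqref{eq:residual},
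\[
    b\leq\Bigl|\int\chi\vartheta Lf\Bigr|+(Cna\,b)^{1/2}\leq(n^C|B|\delta\,b)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Riesz means}
A cruder comparison suffices at intermediate frequencies.

\begin{proposition}\label{prop:riesz}
For $\Lambda\geq\lambda$,
\[
    \sum_j(\Lambda-\mu_j(\Om))_+^2\geq\sum_j(\Lambda-\mu_j(B))_+^2-\Lambda^C\cN(\Lambda)\frac a{|B|}.
\]
\end{proposition}
\begin{proof}
Write $\mathcal E$ for a quantity of the form $\Lambda^C\cN(\Lambda)/|B|$, and let $\gamma_j=(\Lambda-\mu_j(B))_+$. Extend $u_j$ outside $B$ as a constant along rays, cut off linearly between $r=1+1/n$ and $r=1+2/n$. The kernel $\gamma(z,z')=\sum\gamma_ju_j(z)u_j(z')$ defines a positive operator on $L^2(\Om)$. Taking diagonal entries in the Neumann basis of $\Om$, and then substituting $\1_\Om=\1_B+\chi$, we obtain
\begin{align*}
    \frac12\sum_j(\Lambda-\mu_j(\Om))_+^2&\geq\tr\gamma(\Lambda-H_\Om)-\frac12\tr\gamma^2\\
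    &=\frac12\sum_j\gamma_j^2+\int\chi V-\frac12\iint\chi(z)\chi(z')\gamma(z,z')^2.
\end{align*}
Here $V=\sum\gamma_j(\mu_j(B)u_j^2-|\nabla u_j|^2)$ is radial, and it is continuous at $r=1$.

On $[1-1/n,1]$ the weight $r^{n-1}$ is at least $1/3$. By \eqref{eq:ode}, the normalized radial factors with $\mu\leq\Lambda$ have $C^2$ norm at most $\Lambda^C$ there. Hence $|V'|\leq\mathcal E$ for $|r-1|<1/n$, and $|V|\leq\mathcal E$ for $r\geq1-1/n$. Also $V\leq\mathcal E$ throughout $B$. Therefore $\int\chi V=\int\chi(V-V(1))\geq-\mathcal Ea$.

The double integral is a positive semidefinite form in $\chi$, so we may treat the parts of $\chi$ in $\{r<1-1/n\}$ and in the shell $\{1-1/n\leq r\leq1+2/n\}$ separately. The first part contributes at most $\mathcal Ea$, since $\int_B\gamma(z,z')^2\dd z'\leq\mathcal E$. In the shell, the one-dimensional Sobolev inequality in $r$ and in $r'$, and orthogonality of spherical harmonics, give
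\[
    \int_\Sph\sup_{r,r'}\gamma(r\theta,r'\theta')^2\dd\theta'\leq\mathcal E.
\]
Schur's test then bounds the contribution by $\mathcal E\int_\Sph(\int_{\text{shell}}|\chi|\dd x)^2\dd\theta\leq C\mathcal Ea$.
\end{proof}

\section{Transplantation from nearly spherical domains}\label{sec:heat}
A function $U\in C^\infty(\Sph)$ is called \emph{admissible} at scale $h\leq\eps_0$ if
\[
    |U|\leq\eps_0,\qquad h^{j-1}|\nabla^jU|\leq\eps_0\quad(1\leq j\leq20).
\]
The constant $\eps_0$ is fixed in Lemma~\ref{lem:kernel}. Let $D=\{x<U(\theta)\}$ and $y=(x-U(\theta))/h$, and let $d$ be the distance to $\partial D$. Let $p_\tau$ be the Neumann heat kernel of $D$, and let $(\mu_j,u_j)$ now denote the eigenpairs of $D$. With $t=h^2$, set
\[
    \pd(z)=p_t(z,z),\qquad W=-\frac t2\Delta\pd=t\sum_je^{-t\mu_j}\bigl(\mu_ju_j^2-|\nabla u_j|^2\bigr).
\]
Let $P(\theta)$ be the value of $W$ on $\partial D$, and let $P_B$ be the same quantity for $U=0$. When $U$ varies, Hadamard's formula reads
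\begin{equation}\label{eq:hadamard}
    \dot Z_D(t)=\int_\Sph P\,\dot U\dd\theta.
\end{equation}

\subsection{Heat kernel estimates}
We use the method of images; see \cite{FrL} for related estimates on convex sets.

\begin{lemma}\label{lem:kernel}
There is $\eps_0\geq1/\Cn$ such that the following hold for admissible $U$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\tau\leq2t$, every derivative of $p_\tau(z,z')$ of parabolic order $j\leq8$ is bounded by $\Cn\tau^{-j/2}k_{4\tau}(z-z')$.
\item $|\pd-w|+t|\partial_t(\pd-w)|+|W|\leq\Cn we^{-cd^2/t}$.
\item $\pd\leq3w$ in $D$, and $h|\nabla\pd|\leq w$ on $\partial D$. On each ray, $W/w$ differs from $(1-2y^2)e^{-y^2}$ by at most $1/10$ in $C^2([-n,0])$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof the constants do not depend on $\eps_0$. Put $\varkappa=n^C\eps_0/h$. Then $|\nu(z)\cdot(z-z')|\leq\varkappa|z-z'|^2$ for $z,z'\in\partial D$. Since $\partial D$ is uniformly bi-Lipschitz to $\Sph$, we have $\int_{\partial D}k_u(z-\cdot)\leq\Cn u^{-1/2}$ for all $z\in\R^n$. Completing the square gives
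\begin{equation}\label{eq:conv}
    \int_0^\tau\int_{\partial D}k_{2(\tau-u)}(z-\cdot)\,k_{2u}(\cdot-z')\dd u\leq\Cn\sqrt\tau\,k_{2\tau}(z-z').
\end{equation}

Fix $z'\in D$ at distance $d$ from $\partial D$. Suppose first that $d\leq1/(100\varkappa)$. Move the origin to the nearest boundary point, so that $z'=-de$ with $e$ the normal there, and let $\tilde p_u(z)=k_u(z+de)+k_u(z-de)$. On $\partial D$ we have $|z\cdot e|,|z\cdot\nu|\leq\varkappa|z|^2$, and both $|z\pm de|^2$ lie between $0.98$ and $1.02$ times $|z|^2+d^2$. Consequently,
\[
    |\partial_\nu\tilde p_u|\leq\varkappa\frac{|z|^2}u\Bigl(1+\frac{d^2}u\Bigr)\tilde p_u\leq\Cn\varkappa\,k_{2u}(z-z')\qquad\text{on }\partial D.
\]
If $d>1/(100\varkappa)$, take $\tilde p_u=k_u(\cdot-z')$. The same final bound holds, because
\begin{equation}\label{eq:far}
    |\partial_\nu k_u(z-z')|\leq\Cn d^{-1}e^{-d^2/16u}k_{2u}(z-z'),\qquad z\in\partial D.
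\end{equation}
In both cases $\tilde p_u\leq\Cn k_{2u}(\cdot-z')$ in $D$, and Duhamel's formula is
\begin{equation}\label{eq:duhamel}
    p_\tau(z,z')=\tilde p_\tau(z)-\int_0^\tau\int_{\partial D}p_{\tau-u}(z,\cdot)\,\partial_\nu\tilde p_u\dd u.
\end{equation}
The supremum $K$ of $p_\tau/k_{2\tau}$ over $z,z'\in D$ and $\tau\leq4t$ is finite \cite[Theorem~3.2.9]{Da}. By \eqref{eq:conv} and \eqref{eq:duhamel}, $K\leq\Cn+\Cn\eps_0K$. For small $\eps_0$ we conclude that
\begin{equation}\label{eq:images}
    p_\tau\leq\Cn k_{2\tau},\qquad|p_\tau-\tilde p_\tau|\leq\Cn\eps_0k_{2\tau}.
\end{equation}

Next we use Schauder's estimate. If $v$ solves the Neumann heat equation in a backward parabolic cylinder of radius $\varrho\leq h$, intersected with $D$, then its derivatives of order $j\leq8$ at the center are at most $n^C\varrho^{-j}\sup|v|$. Only the dependence on $n$ needs explanation. Rescale to $\varrho=1$ and use boundary normal coordinates. The boundary condition becomes $\partial_nv=0$, and the coefficients differ from those of $\Delta$ by at most $n^C\eps_0$ in $C^{15}$. For the heat operator in a half-space, even reflection reduces the $C^{2,1/2}$ estimate to the one in $\R^n$. The constant there is controlled by the integrals $\int(1+|z|)|\nabla^jk_1|\leq n^C$, $j\leq4$. The perturbation is absorbed, and localization by radial cutoffs and interpolation costs a fixed power of $n$. One then differentiates in the tangential and time variables, a bounded number of times, and recovers the normal derivatives from the equation.

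Applying this estimate in $z$ and in $z'$ to \eqref{eq:images} proves (i). For $d\geq2h$, use \eqref{eq:duhamel} with $k_u(\cdot-z')$ in place of $\tilde p_u$, together with \eqref{eq:far}, and apply the interior estimate to $p-k$. This proves (ii), which for $d\leq2h$ is contained in (i).

Finally, \eqref{eq:images} gives $\pd\leq3w$. In the collar $d\leq4nh$ it also gives $|\pd-w(1+e^{-d^2/t})|\leq\Cn\eps_0w$. In the variable $z/h$ this difference has $C^8$ norm at most $\Cn w$, hence $C^4$ norm at most $\Cn\eps_0^{1/2}w$ by interpolation. In the same variables the mean curvature terms in $\Delta$, and the difference between $d/h$ and $-y$, are $O(n^C\eps_0)$. Decreasing $\eps_0$ yields (iii).
\end{proof}

\subsection{The boundary value of \texorpdfstring{$W$}{W}}
We need $P-P_B$ to vanish to first order with $U$. Define
\[
    U^*(\theta)=\sup_{\theta'}\bigl(|U|+|\nabla U|+|\nabla^2U|\bigr)(\theta')\,e^{-\dist(\theta,\theta')^2/1000t},\qquad N=hU^*+|\nabla U|.
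\]

\begin{lemma}\label{lem:pressure}
We have $|P_B-w|\leq\Cn wh$ and $|P-P_B|\leq\Cn whU^*$. On each ray,
\begin{equation}\label{eq:sign}
    W\leq P+\Cn wN|y|-\tfrac w2\1_{\{y\leq-1\}},\qquad-n\leq y\leq0.
\end{equation}
\end{lemma}
\begin{proof}
Formula \eqref{eq:hadamard} for dilations gives $n|B|P_B=-2t\int_B\partial_t\pd$. The first estimate now follows from Lemma~\ref{lem:kernel}(ii).

Fix $\theta_0$, and consider the admissible functions $\varsigma U$, $0\leq\varsigma\leq1$. Let $X(\theta)$ parametrize the corresponding boundary, let $z_0=X(\theta_0)$, and let a dot denote $\partial_\varsigma$. Rigid motions do not change $P(\theta_0)$. We may therefore replace the velocity $\dot X$ by
\[
    Y=\dot X-\dot X(\theta_0)-\mathbf S(X-z_0),
\]
where $\mathbf S$ is the skew matrix of least norm for which $\nu(z_0)\cdot\nabla Y(\theta_0)=0$. Let $\mathfrak u$ be the supremum of $|U|+|\nabla U|+|\nabla^2U|$ on the cap of radius $\varrho$ about $\theta_0$. On that cap,
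\[
    |\nabla Y|\leq n^C\min(1,\mathfrak u),\qquad|\nabla^2Y|\leq n^C\mathfrak u,\qquad|\nabla\nu|\leq n^C(1+\mathfrak u).
\]
The normal velocity $v=Y\cdot\nu(z_0)+Y\cdot(\nu-\nu(z_0))$ is thus at most $n^C\mathfrak u\varrho^2$ in absolute value. If $z'\in D$ has $z_0$ as its nearest boundary point, then $\dist(\theta,\theta_0)\leq4|X(\theta)-z'|$. Hence
\begin{equation}\label{eq:velocity}
    |v(z)|\leq n^CU^*(\theta_0)\,|z-z'|^2e^{|z-z'|^2/16t},\qquad z\in\partial D.
\end{equation}

Differentiating the weak form of the heat equation gives, for interior points,
\[
    \dot p_t(z_1,z_2)=-\int_0^t\!\int_{\partial D}v\,\nabla p_{t-u}(z_1,\cdot)\cdot\nabla p_u(z_2,\cdot)\dd u-\partial_t\int_0^t\!\int_{\partial D}v\,p_{t-u}(z_1,\cdot)\,p_u(z_2,\cdot)\dd u.
\]
We have $\dot W(z')=-t(\partial_t+\nabla_{z_1}\cdot\nabla_{z_2})\dot p_t(z',z')$. Split the time integrals at $t/2$, and replace $u$ by $t-u$ in the second half. Then each $\partial_t$ either falls on the kernel whose time is at least $t/2$, or produces a term with both times equal to $t/2$. The other kernel carries at most two space derivatives. Lemma~\ref{lem:kernel}(i) and \eqref{eq:velocity} therefore give
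\[
    |\dot W(z')|\leq\Cn wU^*(\theta_0)\int_0^t\!\int_{\partial D}\frac{|z-z'|^2}u\,k_{4u}(z-z')\dd u\leq\Cn whU^*(\theta_0).
\]
The kernel is smooth up to the boundary, jointly with $\varsigma$, and $z_0$ has velocity zero. Letting $z'\to z_0$ and integrating in $\varsigma$ proves the second estimate.

For a Neumann eigenfunction, $\partial_\nu|\nabla u|^2=-2\,\mathrm{II}(\nabla u,\nabla u)$, and here $\mathrm{II}\geq-C|\nabla^2U|$. Thus $\partial_\nu W\geq-\Cn wU^*$. The angle between the ray and the normal is at most $C|\nabla U|$, so $\partial_yW\geq-\Cn wN$ at $y=0$. The function $(1-2y^2)e^{-y^2}$ is at most $1-y^2$ for $|y|\leq1$, and it is negative for $|y|\geq1$. Now \eqref{eq:sign} follows from Lemma~\ref{lem:kernel}(iii).
\end{proof}

\subsection{Comparison of heat traces}
Define
\[
    \chi_U(y,\theta)=\rho(U(\theta)+hy,\theta)-\1_{\{y<0\}},\qquad\beta(\theta)=\Bigl|\int_{-n}^n\chi_U\dd y\Bigr|+\int_{-n}^n|y\chi_U|\dd y.
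\]
Let
\[
    \cG_h=\sup_\eta\int_\Om\bigl(\eta^2-4\eta-t|\nabla\eta|^2\bigr)\geq0,
\]
where $0\leq\eta\in H^1(\Om)$ is supported in $\{|x|\leq x_0\}$ and satisfies $\int\eta^2\1_\Om\dd x\leq h/C_0$ on every ray.

\begin{proposition}\label{prop:compare}
For a suitable absolute constant $C$, put
\[
    \Psi(y)=-e^y\1_{(-\infty,-n)}+\tfrac12\1_{[-n,-1]}-C\1_{[1,3)}+n\1_{[3,n]}.
\]
Then every admissible $U$ satisfies
\begin{multline*}
    w^{-1}\bigl(Z_\Om(t)-Z_D(t)-P_B(|\Om|-|D|)\bigr)\\
    \geq\cG_h+h\int_\Sph\int_\R\bigl(\Psi-\Cn h\1_{\{|y|\geq1\}}\bigr)|\chi_U|\dd y\dd\theta-\Cn h\int_\Sph(\beta^2+N^2)-\Cn ha.
\end{multline*}
\end{proposition}
\begin{proof}
Let $\xi(z)=p_{t/2}(z,\cdot)\in L^2(D)$ for $z\in\overline D$. Outside $D$ put $\xi(z)=\vartheta(y)\xi(\pi z)$, where $\pi$ is the radial projection to $\partial D$, and $\vartheta$ decreases linearly from $1$ to $0$ on $[1,2]$ and is constant on either side. Let $\phi(y)$ increase from $0$ to $1$ on $[2,3]$ in the same way. Then $|\xi|\phi=0$ and $|\xi|^2+w\phi^2\leq3w$. Apply Lemma~\ref{lem:gibbs} to $\xi\oplus\phi\xi_0\oplus\eta\xi_0$, and Lemma~\ref{lem:free} to $\eta$ with $M=1/C_0$. This gives
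\begin{equation}\label{eq:three}
    Z_\Om(t)\geq J(\xi)+J(\phi\xi_0)+w\cG_h.
\end{equation}

Extend $W$ to $\R^n$ by the formula $W=t\langle\xi,H_D\xi\rangle-t|\nabla\xi|^2$. Let $\bB=e^{-tH_D}=\int_D\xi\xi^*$. Since $\int_DW=0$,
\[
    J(\xi)=Z_D(t)+\int(\1_\Om-\1_D)W-\mathcal D,\qquad\mathcal D=\cS(\gamma_\xi|\bB)-\tr(\gamma_\xi-\bB).
\]
Partition $\overline D$ into the segments $-n\leq y\leq0$ and the remaining points. On such a segment, $\gamma_\xi$ corresponds to the measure $\1_\Om\dd y$ plus an atom at $y=0$ of mass $\int_0^2\vartheta^2\chi_U\dd y$. By Lemma~\ref{lem:kernel}(i), Lemma~\ref{lem:curve} applies with $K^2=\Cn w$. Hence \eqref{eq:subadd} gives
\[
    \mathcal D\leq\Cn wh\int_\Sph\beta^2+\int_{\{y<-n\}\setminus\Om}\pd.
\]

For $J(\phi\xi_0)$, use Lemma~\ref{lem:free} with $M=e^{-n}/C_0$ and $\Sigma=\{3\leq y\leq n,\ \beta\leq M\}$. On rays with $\beta>M$ we have $n\int_3^n\chi_U\dd y\leq\Cn\beta^2$. Therefore
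\[
    J(\phi\xi_0)\geq w\int_\Om(\phi^2-t|\nabla\phi|^2)+nw\,|\Om\cap\{3\leq y\leq n\}|-\Cn wh\int_\Sph\beta^2.
\]

Insert these bounds in \eqref{eq:three}, subtract $P_B\int(\1_\Om-\1_D)$, and consider the remaining integrands in each region.
\begin{itemize}[leftmargin=2em]
\item On $\{y<-n\}\setminus\Om$ the integrand is $P_B-W-\pd$. Here $d\geq ch|y|$, so by Lemmas~\ref{lem:kernel}(ii) and~\ref{lem:pressure} it is at least $-w(e^y+\Cn h)$.
\item For $0\leq y\leq1$ the differential of $\pi$ has norm at most $1+C|\nabla U|^2$, so $W\geq P-\Cn w|\nabla U|^2$. With \eqref{eq:sign}, this gives on each ray
\[
    \int_{-n}^1\chi_U(W-P_B)\dd y\geq(P-P_B)\int_{-n}^1\chi_U\dd y+\frac w2\int_{-n}^{-1}|\chi_U|\dd y-\Cn w(N\beta+N^2).
\]
The first term on the right is at least $-\Cn wN\beta$.
\item On $\Om\cap\{1\leq y<3\}$ the integrand is $W-P_B+w(\phi^2-t|\nabla\phi|^2)$. The terms containing $\nabla\vartheta$ or $\nabla\phi$ are at most $Cw$ in size, by Lemma~\ref{lem:kernel}(iii). The error $\Cn w|\nabla U|^2$ is at most $w$ once $\eps_0$ is small. So the integrand is at least $-Cw$.
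\item On $\Om\cap\{y\geq3\}$ the integrand is $w-P_B+nw\1_{\{y\leq n\}}$, and $w-P_B\geq-\Cn wh$.
\end{itemize}
Finally, $\1_\Om$ and $\rho$ differ only where $|x|>x_0$. There the integrands are at least $-\Cn wh$, so by \eqref{eq:m} this region contributes at least $-\Cn wha$.
\end{proof}

\section{Multiscale constructions along rays}\label{sec:rays}
Throughout this section $0<\sigma\leq3/2$, and $\eps\leq1/(100n)$ is a parameter to be fixed in Section~\ref{sec:proof}.

\subsection{The effective boundary point on a ray}
The set $E_\theta$ need not be a half-line. We choose a point $R$ around which it looks like one, down to the smallest possible scale $\kappa$.

\begin{lemma}\label{lem:profile}
There are measurable functions $R$ and $\kappa\geq0$ on $\Sph$, with $|R|\leq3m$ and $\kappa\leq m/\eps$, such that the sets $\cF_\theta=\{u:R+u\in E_\theta\triangle(-\infty,R)\}$ satisfy
\begin{equation}\label{eq:sparse}
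    |\cF_\theta\cap[-\ell,\ell]|\leq\eps\ell\qquad\text{for all }\ell\geq\kappa.
\end{equation}
If $\kappa>0$, there is a point $R'$ with $|R'-R|\leq\kappa$ and
\begin{equation}\label{eq:flap}
    |[R-3\kappa,R']\setminus E_\theta|=|[R',R+3\kappa]\cap E_\theta|\geq\eps\kappa/32.
\end{equation}
\end{lemma}
\begin{proof}
The pair $(R,\kappa)=(0,m/\eps)$ satisfies \eqref{eq:sparse}. For any such pair with $\kappa\leq m/\eps$, the choice $\ell=\max(|R|,\kappa)$ gives $|R|-m\leq\eps|R|+m$, so $|R|\leq3m$. These pairs form a compact set. We take the least $\kappa$, and then the least $R$.

Suppose $\kappa>0$. Choose $R'$ so that the two measures in \eqref{eq:flap} have a common value $v$. Then $e=|R'-R|\leq3\eps\kappa$. Assume that $v<\eps\kappa/32$.

If $e\leq\eps\kappa/4$, then $|\cF_\theta\cap[-\kappa,\kappa]|\leq2v+e\leq\eps\kappa/2$, and $(R,\kappa/2)$ satisfies \eqref{eq:sparse}.

If $e>\eps\kappa/4$, consider the measure in \eqref{eq:sparse} with $R'$ in place of $R$. For $\kappa/2\leq\ell\leq2\kappa$ it is at most $2v\leq\eps\ell$. For $\ell\geq2\kappa$ it is at most $\eps(\ell+e)-(e-2v)+2v\leq\eps\ell$, because moving $R$ to $R'$ removes a defect of measure at least $e-2v$ and adds at most $2v$. Thus $(R',\kappa/2)$ satisfies \eqref{eq:sparse}.

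Both cases contradict the minimality of $\kappa$.
\end{proof}

From $|R|\leq3m$ and \eqref{eq:m} we obtain
\begin{equation}\label{eq:Fa}
    \int_\Sph\int_{\cF_\theta}|u|\dd u\dd\theta\leq Ca.
\end{equation}

\subsection{The approximating graph}

\begin{proposition}\label{prop:graph}
For each $h\leq\eps_0$ there are an admissible $U$ and a number $\Theta_h$ such that
\begin{gather}
    \int_\Sph(\beta^2+N^2)+|\{|U-R|>h/5\}|\leq\Cn\Theta_h,\label{eq:graph1}\\
    |Z_D(t)-Z_B(t)-P_B(|D|-|B|)|\leq\Cn wh\Theta_h,\label{eq:graph2}\\
    \int_0^{\eps_0}h^\sigma\Theta_h\dd h\leq C\Bigl(a+b+\int_\Sph\kappa^{1+\sigma}+\eps\int_\Sph\int_{\cF_\theta}|u|^\sigma\Bigr).\label{eq:graph3}
\end{gather}
The constants do not depend on $\eps$ or $\sigma$.
\end{proposition}
\begin{proof}
The letters $\ell,\ell'$ denote dyadic numbers at most $\ell_0=2^{-5}$, and $[u]=\min(1,|u|)$.

\emph{Step 1: oscillation of the boundary position.} Define
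\[
    R_\ell=R-\ell+|E_\theta\cap[R-\ell,R+\ell]|,\qquad\alpha_\ell=\ell^{-2}\int_{\cF_\theta\cap[-4\ell,4\ell]}|u|\dd u.
\]
Let $q_\ell=\alpha_\ell^2$ if $\ell\geq\kappa$, and $q_\ell=1$ otherwise. Then $[(R_\ell-R_{2\ell})/\ell]^2\leq q_\ell$. Fix a smooth $0\leq\varphi\leq1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put
\[
    o_\ell(\theta_1,\theta_2)=\sup_{x_1}\frac1\ell\Bigl|\int\bigl(\rho(x,\theta_1)-\rho(x,\theta_2)\bigr)\varphi\Bigl(\frac{x-x_1}\ell\Bigr)\dd x\Bigr|.
\]
We claim that
\begin{equation}\label{eq:two}
    \Bigl[\frac{R_\ell(\theta_1)-R_\ell(\theta_2)}\ell\Bigr]^2\leq C\Bigl(q_\ell(\theta_1)+q_\ell(\theta_2)+\sum_{\ell'\geq\ell}o_{\ell'}(\theta_1,\theta_2)^2\Bigr).
\end{equation}
We may assume $\ell\geq\kappa(\theta_1),\kappa(\theta_2)$. Let $e=|R(\theta_1)-R(\theta_2)|$, which is at most $12x_0$, and take $x_1=R(\theta_1)$. If $e\leq\ell/2$, the integral in $o_\ell$ equals $R_\ell(\theta_1)-R_\ell(\theta_2)$ up to an error $C\ell(\alpha_\ell(\theta_1)+\alpha_\ell(\theta_2))$. Otherwise choose $\ell'\geq\ell$ with $\ell'/2<e\leq\ell'$. Then \eqref{eq:sparse} gives $o_{\ell'}\geq\frac12-5\eps$. This proves \eqref{eq:two}.

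Let $\varpi(p)=|p|^{1/2}(1+|p|)^{-3}$, let $\hat\rho$ be the Fourier transform of $\rho-\bar\rho$ in $x$, and set
\[
    b_\ell=\int_\R\varpi(\ell p)\,\bigl\langle\hat\rho(p),\min(1,\ell^2L)\hat\rho(p)\bigr\rangle_{L^2(\Sph)}\dd p.
\]
Since $\sum_\ell\varpi(\ell p)\min(1,\ell^2L)\leq CL/(L+p^2)$, we have $\sum_\ell b_\ell\leq Cb$. The Cauchy--Schwarz inequality gives
\[
    o_\ell^2\leq C\ell^{-1}\int\varpi(\ell p)|\hat\rho(p,\theta_1)-\hat\rho(p,\theta_2)|^2\dd p.
\]
The form $\int_\Sph\fint_{\dist(\theta_1,\theta_2)<8\ell}|v(\theta_1)-v(\theta_2)|^2$ is rotation invariant, and it is bounded both by $4\|v\|^2$ and by $64\ell^2\|\nabla v\|^2$. It is therefore at most $C\langle v,\min(1,\ell^2L)v\rangle$. Thus \eqref{eq:two} implies
\begin{equation}\label{eq:O}
    \int_\Sph\fint_{\dist(\theta_1,\theta_2)<8\ell}\Bigl[\frac{R_\ell(\theta_1)-R_\ell(\theta_2)}\ell\Bigr]^2\leq CO_\ell,\qquad O_\ell:=a+\int_\Sph q_\ell+\sum_{\ell'\geq\ell}\frac{b_{\ell'}}{\ell'}.
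\end{equation}

Let $\ell_h$ be the dyadic number in $[nh,2nh)$, and define
\[
    \Theta_h=\sum_{\ell\geq\ell_h}(\ell/h)^{1/2}O_\ell.
\]
Then $\int h^\sigma\Theta_h\dd h\leq C\sum_\ell\ell^{1+\sigma}O_\ell$. For $\ell\geq\kappa$, \eqref{eq:sparse} gives $\alpha_\ell^2\leq4\eps\ell^{-3}\int_{\cF_\theta\cap[-4\ell,4\ell]}u^2$. Since $\sigma\leq3/2$,
\[
    \sum_\ell\ell^{1+\sigma}q_\ell\leq C\kappa^{1+\sigma}+C\eps\int_{\cF_\theta}|u|^\sigma.
\]
This proves \eqref{eq:graph3}.

\emph{Step 2: construction of $U$.} At each level $\ell$, take the caps $Q$ of radius $2\ell$ centered at a maximal $\ell$-separated set. The doubled caps $2Q$ have overlap at most $\Cn$. There is a subordinate partition of unity with $|\nabla^j\varphi_Q|\leq\Cn\ell^{-j}$ for $j\leq20$. By \eqref{eq:O}, we can choose values $c_Q$ of $R_\ell$ on $2Q$ such that
\begin{equation}\label{eq:cQ}
    \sum_Q\int_{2Q}[(R_\ell-c_Q)/\ell]^2\leq\Cn O_\ell.
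\end{equation}
At the extra level $2\ell_0$ use the single set $\Sph$, with $\varphi_\Sph=1$ and $c_\Sph=0$, and put $O_{2\ell_0}=0$.

Consider the intersecting pairs $Q,Q'$ of levels $\ell,2\ell$. For these $Q\subset2Q'$. By \eqref{eq:cQ}, and by $|R_{\ell_0}|\leq7m$ at the top level,
\[
    T_\ell:=\sum_{Q,Q'}|Q|\,[(c_Q-c_{Q'})/\ell]^2\leq\Cn(O_\ell+O_{2\ell}).
\]
Call a pair retained if $|c_Q-c_{Q'}|\leq\eps_1\ell(h/\ell)^{1/4}$, and set
\[
    U_\ell=\sum_{\text{retained}}(c_Q-c_{Q'})\varphi_Q\varphi_{Q'},\qquad U=\sum_{\ell\geq\ell_h}U_\ell.
\]
Then $|\nabla^jU_\ell|\leq\Cn\eps_1\ell^{1-j}(h/\ell)^{1/4}$. We fix $\eps_1\geq1/\Cn$ so that every combination of the $U_\ell$, $\ell\geq\ell_h$, with coefficients in $[0,1]$ is admissible.

\emph{Step 3: the heat trace of $D$.} Since $\ell\geq nh$, we have $\int_\Sph e^{-\dist(\theta,Q)^2/500t}\dd\theta\leq\Cn|Q|$. Hence, in $L^2(\Sph)$,
\[
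    \ell^{-1}\|U_\ell\|+\|\nabla U_\ell\|+\ell\|U_\ell^*\|\leq\Cn T_\ell^{1/2}.
\]
By Cauchy--Schwarz, $\|N\|\leq\Cn\sum_{\ell\geq\ell_h}T_\ell^{1/2}\leq\Cn\Theta_h^{1/2}$. Now deform $B$ into $D$ by adding the $U_\ell$ one at a time, from the coarsest to the finest. By \eqref{eq:hadamard} and Lemma~\ref{lem:pressure}, the left side of \eqref{eq:graph2} is at most
\[
    \Cn wh\sum_{\ell_h\leq\ell\leq\ell'}\|U_\ell\|\,\|U_{\ell'}^*\|\leq\Cn wh\sum_{\ell_h\leq\ell\leq\ell'}\frac\ell{\ell'}(T_\ell T_{\ell'})^{1/2}\leq\Cn wh\Theta_h.
\]

\emph{Step 4: the distance between $D$ and $\Om$.} The caps $Q$ of the discarded pairs have total measure at most $\eps_1^{-2}\sum_{\ell\geq\ell_h}(\ell/h)^{1/2}T_\ell\leq\Cn\Theta_h$. Outside them the sum telescopes, and $U=\sum c_Q\varphi_Q$ over the caps of level $\ell_h$. From now on let $\ell=\ell_h$ and $e=|U-R_\ell|$. By \eqref{eq:cQ},
\[
    \int_\Sph[e/h]^2\leq\Cn\Theta_h.
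\]
In particular, the rays with $\kappa>\ell$ or $e>h/10$ have measure at most $\Cn\Theta_h$. On these we use $\beta\leq2n^2$.

On any other ray let $v=|\cF_\theta\cap[-2\ell,2\ell]|$. Then $|U-R|\leq e+v\leq h/5$ and $v^2\leq4\ell^2\alpha_\ell$. The intervals $[U-nh,U+nh]$ and $[R-\ell,R+\ell]$ differ only where $\ell/4\leq|x-R|\leq2\ell$. Therefore
\[
    h\Bigl|\int_{-n}^n\chi_U\dd y\Bigr|\leq e+4\ell\alpha_\ell,\qquad h^2\int_{-n}^n|y\chi_U|\dd y\leq\ell^2\alpha_\ell+(e+v)v+(e+v)^2.
\]
Thus $\beta\leq Cn^2(\alpha_\ell+e/h)$, and \eqref{eq:graph1} follows.
\end{proof}

\subsection{Trial functions on detached layers}
The term $\int\kappa^{1+\sigma}$ in \eqref{eq:graph3} still has to be paid for. By \eqref{eq:flap}, a ray with $\kappa>0$ meets a gap followed by more of $\Om$. Where $\be$ is small, this configuration extends sideways over a long distance. The outer layer then supports a function of very small energy.

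\begin{proposition}\label{prop:flap}
Let $\eps\geq1/\Cn$ and $\Cn_2\leq\Cn$ be given. There are $1\leq K\leq\Cn$ and $1/\Cn\leq h_0\leq\eps_0$, independent of $\Om$ and $\sigma$, and a set $\Sph_*\subset\{0<2K\kappa\leq h_0\}$, such that
\[
    \int_{\Sph\setminus\Sph_*}\kappa^{1+\sigma}\leq\Cn(a+b),\qquad\cG_h\geq\Cn_2\int_{\Sph_*\cap\{K\kappa\leq h\leq2K\kappa\}}\kappa\quad(h\leq h_0).
\]
\end{proposition}
\begin{proof}
We choose, in this order, a large amplitude $A$, the number $K=20C_0A^2$, a large $K'$, the number $h_0=\min(\eps_0,1/K')$, and a small $\eps'$. Each condition imposed below involves only fixed powers of $\Cn$, of $\eps$ and of earlier parameters.

Let $\mathrm M_\Sph$ be the centered maximal operator in $\theta$. Let $\mathrm M$ be the centered maximal operator on $\R\times\Sph$ over products of an interval and a cap of the same radius. Their $L^2$ and weak $L^1$ bounds are at most $\Cn$. Let $\Sph_*$ consist of the rays on which
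\[
    \kappa>0,\qquad m\leq\eps',\qquad\int_\R(\mathrm M_\Sph|\be|)^2\dd x\leq\eps'\kappa,\qquad\inf_{|x-R|<\kappa}\mathrm M(|\be|^2)<\eps'.
\]
By \eqref{eq:m}, the rays with $m>\eps'$ contribute at most $\Cn a$ to $\int\kappa^{1+\sigma}$. On the other rays $\kappa\leq\eps'/\eps\leq h_0/2K$. By the two maximal inequalities, those that violate the third or fourth condition contribute at most $\Cn b/\eps'$. This proves the first estimate.

Fix $h\leq h_0$ and $\theta_0\in\Sph_*$ with $K\kappa\leq h\leq2K\kappa$. Here $R,R',\kappa$ are evaluated at $\theta_0$, and we disregard a null set of rays. Let $Q$ be the cap of radius $\varrho=K'h$ about $\theta_0$, and let $I=[R-10\kappa,R+10\kappa]\subset[-x_0,x_0]$. Put
\[
    \omega_0(x)=\int_{R'}^x(1-\rho(\cdot,\theta_0)),
\]
and subtract a constant from $\omega$ so that $\omega(R',\theta_0)=0$.

The fourth condition gives $\fint_Q\int_I|\be|^2\leq2\varrho\eps'$. By \eqref{eq:b} and the third condition, $|\omega(\cdot,\theta_0)-\omega_0|^2\leq20\eps'\kappa^2$ on $I$. We also have the Poincar\'e inequality on $Q$, and its pointwise form
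\[
    \Bigl|\omega(x,\theta_0)-\fint_Q\omega(x,\cdot)\Bigr|\leq\Cn\varrho\,\mathrm M_\Sph|\be|(x,\theta_0),
\]
obtained by summing over concentric dyadic caps. Together these yield
\begin{equation}\label{eq:close}
    \int_{I\times Q}\Bigl(|\be|^2+\frac{|\omega-\omega_0|^2}{\kappa^2}\Bigr)\leq\eps''\kappa|Q|,\qquad\eps''=\Cn(KK')^3\eps'.
\end{equation}

Let $v=\eps\kappa/32$. By \eqref{eq:flap} and \eqref{eq:sparse},
\[
    \omega_0\leq-v\ \text{ for }x\leq R-3\kappa,\qquad0\leq\omega_0\leq4\kappa\ \text{ on }[R',R+3\kappa],\qquad\omega_0\geq7\kappa\ \text{ for }x\geq R+9\kappa.
\]
Define $\eta_Q=\varphi_1(\theta)\varphi_2(x)\varphi_3(\omega)$, with the following piecewise linear cutoffs:
\begin{itemize}[leftmargin=2em]
\item $\varphi_1$ equals $1$ on the cap $\frac12Q$ and vanishes outside $Q$;
\item $\varphi_2$ equals $1$ for $|x-R|\leq9\kappa$ and vanishes outside $I$;
\item $\varphi_3$ equals $1$ on $[-v/4,5\kappa]$ and vanishes outside $[-v/2,6\kappa]$.
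\end{itemize}
The subset $X$ of $I\times Q$ where $|\omega-\omega_0|>v/4$ has measure at most $C\eps^{-2}\eps''\kappa|Q|$. In $I\times Q$ the product $\varphi_2'\,\varphi_3(\omega)$ vanishes outside $X$, and $\nabla\omega=\be$ on $\Om$. Hence
\begin{equation}\label{eq:energy}
    t\int_\Om|\nabla\eta_Q|^2\leq C\bigl(K'^{-2}+K^2\eps^{-2}\eps''\bigr)\kappa|Q|.
\end{equation}

Let $\psi$ be the piecewise linear cutoff supported in $[R',R+3\kappa]$ that equals $1$ except within $v/4$ of the endpoints. Then $\int\rho(\cdot,\theta_0)\psi\geq v/2$. Since $\rho(\cdot,\theta_0)-\rho=\partial_x(\omega-\omega_0)-Lf$, integration by parts and \eqref{eq:close} give
\[
    \int_Q\Bigl|\int\bigl(\rho-\rho(\cdot,\theta_0)\bigr)\psi\dd x\Bigr|\dd\theta\leq C\eps^{-1}\sqrt{\eps''}\,\kappa|Q|.
\]
We have $\eta_Q=1$ on $([R',R+3\kappa]\times\frac12Q)\setminus X$, and $|\frac12Q|\geq2^{1-n}|Q|$. For small $\eps'$ it follows that $\int_\Om\eta_Q^2\geq2^{-n-6}\eps\kappa|Q|$. Also $\int_\Om\eta_Q\leq20\kappa|Q|$. By \eqref{eq:energy}, for large $A$ and $K'$ and small $\eps'$,
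\[
    \int_\Om\bigl(A^2\eta_Q^2-4A\eta_Q-tA^2|\nabla\eta_Q|^2\bigr)\geq2^{-n-8}\eps A^2\kappa|Q|.
\]

Take a maximal disjoint family of such caps, and put $\eta=A\sum\eta_Q$. On each ray $\int\eta^2\dd x\leq20A^2h/K=h/C_0$, so $\eta$ competes in the definition of $\cG_h$. The doubled caps cover $\Sph_*\cap\{K\kappa\leq h\leq2K\kappa\}$, and $\kappa$ varies by at most a factor $2$ on this set. The second estimate follows when $2^{-2n-8}\eps A^2\geq\Cn_2$.
\end{proof}

\section{Proof of the inequality in Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Short times}

\begin{proposition}\label{prop:short}
There is $t_0$, with $1/\Cn\leq t_0\leq n^{-2}$ and independent of $\Om$ and $s$, such that
\[
    \int_0^{t_0}t^{s-1}\bigl(Z_\Om(t)-Z_B(t)\bigr)\dd t\geq-\Cn(a+b)\qquad\text{for every }s>n/2.
\]
\end{proposition}
\begin{proof}
Let $\sigma=2s-n>0$ and $t_0=h_0^2$. The integral equals $2(4\pi)^{-n/2}\mathcal I$, where
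\[
    \mathcal I=\int_0^{h_0}h^{\sigma-1}\,\frac{Z_\Om(h^2)-Z_B(h^2)}w\dd h.
\]

Suppose first that $\sigma\leq3/2$. Let $\tilde\Psi(y)=\inf_{|y'-y|\leq1/5}\Psi(y')$, which vanishes for $|y|<4/5$. Apply Proposition~\ref{prop:compare} to the function $U$ of Proposition~\ref{prop:graph}. On a ray with $|U-R|\leq h/5$, the sets $\{\chi_U\neq0\}$ and $R+\cF_\theta$ agree outside the interval between $U$ and $R$, and $y$ differs from $(x-R)/h$ by at most $1/5$. On any other ray, the terms containing $\chi_U$ or $\cF_\theta$ are at most $\Cn h$ in size. Since $|\Om|=|B|$, \eqref{eq:graph1} and \eqref{eq:graph2} give
\begin{equation}\label{eq:onescale}
    \frac{Z_\Om-Z_B}w\geq\cG_h+\int_\Sph\int_{\cF_\theta}\bigl(\tilde\Psi(u/h)-\Cn h\1_{\{|u|>h/2\}}\bigr)\dd u\dd\theta-\Cn_1h\Theta_h-\Cn ha,
\end{equation}
where $\Cn_1\leq\Cn$ does not depend on $\eps$ or $h_0$.

For large $n$, the definition of $\Psi$ shows that
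\[
    \int_0^\infty\tilde\Psi(\pm y)\,y^{-\sigma-1}\dd y\geq c,\qquad0<\sigma\leq\tfrac32.
\]
Hence $\int_0^{h_0}h^{\sigma-1}\tilde\Psi(u/h)\dd h\geq c|u|^\sigma$ if $|u|\leq h_0/2$. If $h_0/2<|u|\leq1$, this integral is at least $-C$, hence at least $c|u|^\sigma-C|u|/h_0$ with a larger $C$. Insert the lower bound of Proposition~\ref{prop:flap} for $\cG_h$ in \eqref{eq:onescale} and integrate. By \eqref{eq:Fa} and \eqref{eq:graph3},
\[
    \mathcal I\geq(c-C\Cn_1\eps)\int_\Sph\int_{\cF_\theta}|u|^\sigma+(\Cn_2\log2-C\Cn_1)\int_{\Sph_*}\kappa^{1+\sigma}-\Cn(a+b).
\]
We now fix $\eps\geq1/\Cn$ and $\Cn_2\leq\Cn$ so that both coefficients are nonnegative. This determines $h_0$, and proves the claim for $\sigma\leq3/2$.

If $\sigma\geq3/2$, use Proposition~\ref{prop:compare} with $U=0$. Then $N=0$ and $\beta\leq2nm/h$, and the weight multiplying $|\chi_U|$ is at least $-\Cn|y|$. By \eqref{eq:m}, $(Z_\Om-Z_B)/w\geq-\Cn a/h$. Hence $\mathcal I\geq-\Cn a$.
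\end{proof}

\subsection{Completion of the inequality proof}
Define the decreasing function
\[
    \psi(\Lambda)=\frac1{\Gamma(s)}\int_{t_0\Lambda}^\infty u^{s+2}e^{-u}\dd u\leq s(s+1)(s+2).
\]
Since $e^{-t\mu}=\frac12\int_0^\infty(\Lambda-\mu)_+^2t^3e^{-t\Lambda}\dd\Lambda$, we have
\begin{equation}\label{eq:split}
    \mu^{-s}=F_1(\mu)+F_2(\mu)+\frac1{\Gamma(s)}\int_0^{t_0}t^{s-1}e^{-t\mu}\dd t,
\end{equation}
where $F_1$ and $F_2$ are the integrals of $\frac12(\Lambda-\mu)_+^2\Lambda^{-s-3}\psi(\Lambda)$ over $\Lambda<3\lambda/2$ and $\Lambda>3\lambda/2$. We sum each term over the positive eigenvalues of $\Om$ and subtract the same sum for $B$. The zero eigenvalues cancel whenever they are included.

For the first term,
\[
    -\mu^2F_1'(\mu)=\mu^{1-s}\int_1^\infty(v-1)v^{-s-3}\psi(\mu v)\1_{\{\mu v<3\lambda/2\}}\dd v
\]
is nonincreasing in $\mu$. Hence $F_1$ is a nonnegative convex function of $1/\mu$. For $\Lambda\leq3\lambda/2$ we have $\psi(\Lambda)\geq s(s+1)(s+2)-1$. Moreover,
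\[
    \int_1^{3/2}(v-1)v^{-s-3}\dd v\geq\frac1{(s+1)(s+2)}-\Bigl(\frac23\Bigr)^s.
\]
Thus $-\lambda^2F_1'(\lambda)\geq\frac34s\lambda^{1-s}$. Since $F_1(\mu_j(B))=0$ for $j>n$, the tangent line at $1/\lambda$ gives
\begin{equation}\label{eq:F1}
    \sum_{j\geq1}F_1(\mu_j(\Om))-\sum_{j\geq1}F_1(\mu_j(B))\geq\frac34s\lambda^{1-s}\delta.
\end{equation}

By Propositions~\ref{prop:first} and~\ref{prop:riesz} and Lemma~\ref{lem:count}, the difference for $F_2$ is at least
\[
    -n^C\lambda^{1-s}\delta\int_{3/2}^\infty v^{C-s}\bigl(v^{n/4}+\Cn n^{-n/4}v^{n/2}\bigr)\psi(\lambda v)\dd v.
\]
As $n/4<s/2$, the part containing $v^{n/4}$ is at most $Cs^3(2/3)^{s/2}\leq e^{-cn}$. For $s\geq n$ the same bound holds for $\int_{3/2}^\infty v^{C-s+n/2}\psi(\lambda v)\dd v$. For $n/2<s\leq n$ this last integral is at most $\int_0^\infty v^C\psi(\lambda v)\dd v\leq(2n/t_0)^{C+4}\leq\Cn$. The difference for $F_2$ is therefore at least
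\begin{equation}\label{eq:F2}
    -\bigl(n^Ce^{-cn}+\Cn n^{-n/4}\bigr)\lambda^{1-s}\delta.
\end{equation}

Finally, $|B|\leq\Cn n^{-n/2}$ and $\Gamma(s)\geq\int_\lambda^\infty u^{s-1}e^{-u}\dd u\geq\lambda^{s-1}e^{-\lambda}$. By Propositions~\ref{prop:first} and~\ref{prop:short}, the last term in \eqref{eq:split} contributes at least
\begin{equation}\label{eq:F3}
    -\frac{\Cn|B|\delta}{\Gamma(s)}\geq-\Cn n^{-n/2}\lambda^{1-s}\delta.
\end{equation}

The coefficients of $\lambda^{1-s}\delta$ in \eqref{eq:F2} and \eqref{eq:F3} tend to zero as $n\to\infty$, uniformly in $s$ and $\Om$. Also $\delta\geq0$ by Proposition~\ref{prop:first}. Adding \eqref{eq:F1}, \eqref{eq:F2} and \eqref{eq:F3} proves \eqref{eq:main} for $n\geq n_0$.

\section{Equality and geometric rigidity}\label{sec:equality}
Every ball gives equality. Conversely, suppose that $\zeta_\Om(s)=\zeta_B(s)$ for some $s>n/2$. Then $\Om$ is connected, and \eqref{eq:main} forces $\delta=0$. Proposition~\ref{prop:first} gives $a=0$, so the translated set $\Om$ coincides with $B$ up to a null set. Two open sets that differ by a null set have the same closure, and a Lipschitz open set is the interior of its closure. Hence $\Om=B$, and Theorem~\ref{thm:main} is proved.

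\end{document}
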